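\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,enumitem,a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\VC}{\mathrm{VC}}
\newcommand{\e}{\epsilon}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\xbar}{\bar{x}}
\newcommand{\ubar}{\bar{u}}
\newcommand{\Tbar}{\bar{T}}

\begin{document}

\title[A short proof of localized packing]{A short proof of the localized packing lemma for sets of bounded $\VC_2$-dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Terry and Wolf recently showed that all translates of a set $A\subseteq\F_p^n$ of bounded $\VC_2$-dimension can be approximated, coset by coset, from one list of polynomially many translates. We give a short proof of this result whose only tools are Parseval's identity and the Sauer--Shelah lemma.

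The proof also gives more: for each translate, the cosets may be taken from a single subgroup. That is, if $0<\e<1/2$ and $\VC_2(A)<k$, then there is a list of at most $\e^{-O_k(1)}$ translates of $A$ such that every translate $A-x$ has a subgroup $H_x$ of codimension at most $\e^{-O_k(1)}$, on all but an $\e$-proportion of whose cosets $C$ it differs from some member of the list in fewer than $\e|C|$ points.
\end{abstract}

\maketitle

\section{Introduction}

By Haussler's packing lemma \cite{Haussler}, every member of a set system of bounded $\VC$-dimension is close to one of polynomially many representatives. Alon, Fox and Zhao \cite{AFZ} applied this to the translates of a subset of a finite abelian group. For sets of bounded $\VC_2$-dimension (see Definition \ref{def:vc2}) no bounded list of representatives need exist, as the quadric $\{x\in\F_p^n: x\cdot x=0\}$ shows \cite[Proposition 2.9]{TW}. Terry and Wolf found that a packing statement survives if the representative is allowed to change from one coset to the next. Their main theorem \cite[Theorem 1.3]{TW} reads as follows.

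\begin{theorem}[Localized packing, Terry--Wolf]\label{thm:TW}
Given a prime $p>2$, an integer $k\geq1$ and $0<\e<1/2$, there are integers $R,D\leq\e^{-O_{k,p}(1)}$ for which the following holds. Whenever $A\subseteq G=\F_p^n$ has $\VC_2(A)<k$, one can find $g_1,\ldots,g_r\in G$ with $r\leq R$, and for each $x\in G$ a partition $\calC_x$ of $G$ and a subfamily $\Omega_x\subseteq\calC_x$, such that
\begin{enumerate}[label=\normalfont(\roman*)]
\item each part of $\calC_x$ is a coset of some subgroup of codimension at most $D$;
\item the members of $\Omega_x$ cover at least $(1-\e)|G|$ points;
\item each $C\in\Omega_x$ satisfies $|((A-x)\triangle(A-g_i))\cap C|<\e|C|$ for some $i\in[r]$.
\end{enumerate}
\end{theorem}

The proof in \cite{TW}, which is the only one we are aware of, combines a robust form of Haussler's lemma, a counting lemma for a local $U^2$ norm, and a cylinder regularity lemma proved by energy increment. The last of these is the reason why different parts of $\calC_x$ may be cosets of different subgroups. The purpose of this note is to give a direct argument that uses none of the three, and in which one subgroup suffices for each $x$.

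\begin{theorem}[Localized packing with a single subgroup]\label{thm:main}
Given an integer $k\geq1$ and $0<\e<1/2$, there are integers
$$
R=O_k\Big(\big(\e^{-1}\log(1/\e)\big)^{2^k}\Big)\quad\text{and}\quad D=kR^{2k^2+3k}
$$
for which the following holds. Whenever $p$ is a prime and $A\subseteq G=\F_p^n$ has $\VC_2(A)<k$, one can find $g_1,\ldots,g_r\in G$ with $r\leq R$, and for each $x\in G$ a subgroup $H_x\leqslant G$ and a family $\Omega_x\subseteq G/H_x$, such that
\begin{enumerate}[label=\normalfont(\roman*)]
\item $H_x$ has codimension at most $D$;
\item $|\Omega_x|\geq(1-\e)|G/H_x|$;
\item each $C\in\Omega_x$ satisfies $|((A-x)\triangle(A-g_i))\cap C|<\e|C|$ for some $i\in[r]$.
\end{enumerate}
\end{theorem}

Since $\e<1/2$, both $R$ and $D$ are at most $\e^{-O_k(1)}$, so Theorem \ref{thm:TW} follows on taking $\calC_x=G/H_x$. The exponent of $1/\e$ in our bound on $D$ is $O(k^22^k)$, whereas the constants in \cite{TW} lead to an exponent of order $k^22^{k^2+k}$.

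Terry and Wolf also have a second version of their theorem \cite[Theorem 1.4]{TW}, derived from a quadratic structure theorem of Sheats and Terry \cite{ST}. It has a single subgroup $H_x$ and $D=O_{k,p}(\log^2(1/\e))$, but $R$ is quadruply exponential. Theorem \ref{thm:main} obtains a single subgroup with $R$ polynomial. We do not recover the polylogarithmic bound on $D$, and we do not settle \cite[Conjecture 1.5]{TW}, which asks for that bound together with polynomial $R$.

The simplification comes from one change of viewpoint. To shatter a $k\times k$ grid using $k$ given translates of $A$, one needs shifts $u_1,\ldots,u_k$ such that, as $w$ varies, the points $w+u_1,\ldots,w+u_k$ visit the Boolean combinations of those translates in every possible way. In \cite{TW} all these points are sought inside one coset, and so the Boolean combinations must be made uniform on that coset. We let the $u_i$ range over the whole group. The points $w+u_i$ then lie in independent random cosets, and the count is controlled by the Fourier transform on $G$ itself. It is therefore enough to pass, once, to the annihilator of the large Fourier coefficients.

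Several ingredients are borrowed. The greedy choice of representatives, the focus on Boolean combinations of $k$ translates, and the way these produce a shattered grid all come from \cite[Sections 3 and 4]{TW}. Annihilating the large Fourier coefficients goes back to Bogolyubov \cite{Bog}, and is the arithmetic counterpart of the weak regularity lemma of Frieze and Kannan \cite{FK}. Our substitute for Haussler's lemma is Dudley's method \cite{Dudley} of applying the Sauer--Shelah lemma to a random sample, combined with Assouad's bound on dual $\VC$-dimension \cite{Assouad}. For related packing lemmas in hypergraphs, see Chernikov and Towsner \cite{CT} and Coregliano and Malliaris \cite{CM}.

Section \ref{sec:prelim} collects definitions and standard facts. In Section \ref{sec:sparse} we show that if $\VC_2(A)<k$, then any $k$ translates of $A$ have a sparse Boolean combination on most cosets of a suitable subgroup. Theorem \ref{thm:main} is deduced from this in Section \ref{sec:packing}.

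\section{Preliminaries}\label{sec:prelim}

Throughout, $p$ is a prime, $G=\F_p^n$ and $[k]=\{1,\ldots,k\}$. Averages over finite sets are taken with respect to the uniform measure.

\subsection{Shattering and $\VC_2$-dimension}

A family of sets $\calF$ \emph{shatters} a set $X$ if every subset of $X$ has the form $F\cap X$ with $F\in\calF$. We quote the following classical result \cite{Sauer,Shelah}.

\begin{lemma}[Sauer--Shelah]\label{lem:SS}
Let $d\geq2$, and let $\calF$ be a family of subsets of a finite set $Y$ which shatters no set of size $d$. Then $|\calF|\leq\sum_{i=0}^{d-1}\binom{|Y|}{i}$.
\end{lemma}

This sum is at most $|Y|^{d-1}+1$, because each non-empty set of size less than $d$ is the set of entries of some $(d-1)$-tuple.

\begin{definition}[$\VC_2$-dimension]\label{def:vc2}
For $A\subseteq G$, let $\VC_2(A)$ be the largest $k\geq 1$ for which there are elements $u_1,\ldots,u_k$, $x_1,\ldots,x_k$ and $(w_S)_{S\subseteq[k]^2}$ of $G$ satisfying
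$$
u_i+x_j+w_S\in A\iff(i,j)\in S
$$
for all $i,j\in[k]$ and $S\subseteq[k]^2$. If there is no such $k$, let $\VC_2(A)=0$.
\end{definition}

\subsection{Boolean combinations}

Fix $A\subseteq G$. For $\xbar=(x_1,\ldots,x_k)\in G^k$ and $T\subseteq[k]$, put
$$
B_T(\xbar)=\big\{y\in G:\{j\in[k]:y+x_j\in A\}=T\big\}.
$$
These $2^k$ sets, some of which may be empty, partition $G$. We call them the \emph{cells} of $\xbar$, as they are the cells of the Venn diagram of $A-x_1,\ldots,A-x_k$. We shall use Lemma \ref{lem:SS} in the following form, whose proof is Assouad's duality argument \cite{Assouad}.

\begin{lemma}[Missing cells imply few traces]\label{lem:traces}
Let $k\geq1$ and $A,\calG,Y\subseteq G$. Suppose that every $\xbar\in\calG^k$ has a cell disjoint from $Y$. Then the family $\{(A-g)\cap Y:g\in\calG\}$ has at most $|Y|^{2^k-1}+1$ members.
\end{lemma}

\begin{proof}
If not, then by Lemma \ref{lem:SS} the family shatters $2^k$ points of $Y$, which we label $y_T$ for $T\subseteq[k]$. For each $j\in[k]$, choose $x_j\in\calG$ such that $y_T\in A-x_j$ exactly when $j\in T$. Then $y_T\in B_T(\xbar)$ for every $T$, so $Y$ meets every cell of $\xbar$, a contradiction.
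\end{proof}

\subsection{The Fourier transform}

Let $\omega=e^{2\pi i/p}$. For $f:G\to\mathbb{C}$ and $\gamma\in G$, write $\widehat f(\gamma)=\E_{y\in G}f(y)\omega^{-\gamma\cdot y}$, and for $\Gamma\subseteq G$, write $\Gamma^\perp=\{y\in G:\gamma\cdot y=0\text{ for all }\gamma\in\Gamma\}$. Orthogonality of characters gives the inversion formula $f(y)=\sum_\gamma\widehat f(\gamma)\omega^{\gamma\cdot y}$ and Parseval's identity $\E_y|f(y)|^2=\sum_\gamma|\widehat f(\gamma)|^2$. Averaging the inversion formula over a coset of a subgroup $H\leqslant G$ yields
\begin{equation}\label{eq:proj}
\E_{h\in H}f(y+h)=\sum_{\gamma\in H^\perp}\widehat f(\gamma)\omega^{\gamma\cdot y}.
\end{equation}

\section{A necessary condition for small $\VC_2$-dimension}\label{sec:sparse}

This section contains our only use of the hypothesis $\VC_2(A)<k$. Note that the sparsest cell in the statement below may vary with the coset.

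\begin{proposition}[Most cosets have a sparse cell]\label{prop:sparse}
Let $k\geq1$ and $\delta\in(0,1]$, let $A\subseteq G$ satisfy $\VC_2(A)<k$, and let $\xbar\in G^k$. Then there is a subgroup $K_{\xbar}\leqslant G$ of codimension at most $k\delta^{-2k}$ such that for every subgroup $H\leqslant K_{\xbar}$,
$$
\E_{C\in G/H}\,\min_{T\subseteq[k]}\frac{|B_T(\xbar)\cap C|}{|C|}\leq\delta.
$$
\end{proposition}

\begin{proof}
Let $f_T$ be the indicator function of $B_T(\xbar)$, and set
$$
\eta=\delta^{2k}/k\qquad\text{and}\qquad\nu(\gamma)=\sum_{T\subseteq[k]}|\widehat{f_T}(\gamma)|^2.
$$
The cells partition $G$, so $\sum_\gamma\nu(\gamma)=1$ by Parseval's identity. Hence $\Gamma=\{\gamma:\nu(\gamma)>\eta\}$ has at most $1/\eta$ elements, and $K_{\xbar}=\Gamma^\perp$ has codimension at most $k\delta^{-2k}$.

Fix $H\leqslant K_{\xbar}$. Then $\Gamma\subseteq H^\perp$, so $\nu(\gamma)\leq\eta$ whenever $\gamma\notin H^\perp$. Let $\beta_T(y)=\E_{h\in H}f_T(y+h)$ be the density of $B_T(\xbar)$ on $y+H$, and let $\beta(y)=\min_T\beta_T(y)$. We must show that $\E_y\beta(y)\leq\delta$. For a tuple $\Tbar=(T_1,\ldots,T_k)$ of subsets of $[k]$ and $\ubar\in G^k$, define
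$$
F_{\Tbar}(\ubar)=\E_{w\in G}\prod_{i=1}^kf_{T_i}(w+u_i)-\E_{w\in G}\prod_{i=1}^k\beta_{T_i}(w+u_i).
$$
We estimate $\sum_{\Tbar}\E_{\ubar}|F_{\Tbar}(\ubar)|^2$ from below and from above.

Fix $\ubar\in G^k$. Since $\VC_2(A)<k$, there is $S\subseteq[k]^2$ which is not equal to $\{(i,j):u_i+x_j+w\in A\}$ for any $w\in G$. Setting $T_i=\{j:(i,j)\in S\}$, this says that no $w$ has $w+u_i\in B_{T_i}(\xbar)$ for all $i$. For this $\Tbar$ the first term of $F_{\Tbar}(\ubar)$ vanishes, and so $|F_{\Tbar}(\ubar)|\geq\E_w\prod_i\beta(w+u_i)$. Squaring, averaging over $\ubar$ and applying Cauchy--Schwarz, we obtain
\begin{equation}\label{eq:lower}
\sum_{\Tbar}\E_{\ubar}|F_{\Tbar}(\ubar)|^2\geq\Big(\E_{\ubar}\E_w\prod_{i=1}^k\beta(w+u_i)\Big)^2=\big(\E_y\beta(y)\big)^{2k}.
\end{equation}

For the upper bound, expand each $f_{T_i}$ by the inversion formula and each $\beta_{T_i}$ by \eqref{eq:proj}. Averaging over $w$ leaves only the tuples of frequencies with $\gamma_1+\cdots+\gamma_k=0$, and those lying in $(H^\perp)^k$ cancel between the two terms. Thus
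$$
F_{\Tbar}(\ubar)=\sum_{\bar\gamma\in Z}\prod_{i=1}^k\widehat{f_{T_i}}(\gamma_i)\,\omega^{\gamma_i\cdot u_i},
\quad\text{where }Z=\{\bar\gamma\in G^k\setminus(H^\perp)^k:\gamma_1+\cdots+\gamma_k=0\}.
$$
Applying Parseval's identity on $G^k$ and summing over $\Tbar$ gives
\begin{equation}\label{eq:upper}
\sum_{\Tbar}\E_{\ubar}|F_{\Tbar}(\ubar)|^2=\sum_{\bar\gamma\in Z}\nu(\gamma_1)\cdots\nu(\gamma_k)\leq k\eta.
\end{equation}
To see the inequality, fix $i\in[k]$ and consider the terms with $\gamma_i\notin H^\perp$. In each of them $\nu(\gamma_i)\leq\eta$, and $\gamma_i$ is determined by the other $k-1$ frequencies. As $\nu$ has total mass $1$, these terms contribute at most $\eta$.

Together, \eqref{eq:lower} and \eqref{eq:upper} give $(\E_y\beta(y))^{2k}\leq k\eta=\delta^{2k}$, as required.
\end{proof}

\section{Localized packing with a single subgroup}\label{sec:packing}

We now choose the representatives greedily. If the list grew too long, its members would leave many different traces on a small random sample from a random coset. Proposition \ref{prop:sparse} and Lemma \ref{lem:traces} will rule this out.

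\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $d=2^k$, and let $m$ be the least integer with $m\geq6/\e$ and $e^{\e m}\geq2m^d$, so that $m=O_k(\e^{-1}\log(1/\e))$. Set
$$
R=m^d,\qquad\delta=R^{-k-1},\qquad D=R^k\cdot k\delta^{-2k}=kR^{2k^2+3k}.
$$

Let $A\subseteq G$ satisfy $\VC_2(A)<k$. Say that $x\in G$ is \emph{approximated} by $\calG\subseteq G$ if there is a subgroup $H$ of codimension at most $D$ such that, for at least $(1-\e)|G/H|$ cosets $C\in G/H$, some $g\in\calG$ satisfies $|((A-x)\triangle(A-g))\cap C|<\e|C|$. Choose $g_1,g_2,\ldots$ in turn, for as long as possible, so that $g_j$ is not approximated by $\{g_i:i<j\}$. If the process stops with fewer than $R$ elements, then these approximate every $x\in G$, and the theorem follows.

Suppose instead that it produces $\calG=\{g_1,\ldots,g_R\}$. With $K_{\xbar}$ as in Proposition \ref{prop:sparse}, let
$$
H=\bigcap_{\xbar\in\calG^k}K_{\xbar},
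$$
which has codimension at most $D$. Pick $C\in G/H$ uniformly at random, and then pick $y_1,\ldots,y_m\in C$ uniformly and independently. Let $Y=\{y_1,\ldots,y_m\}$, and let $N$ be the number of distinct sets among the traces $(A-g_j)\cap Y$ for $j\in[R]$.

We first bound $\E N$ from below. Fix $j\in[R]$. Since $g_j$ is not approximated by its predecessors, with probability greater than $\e$ the coset $C$ satisfies
$$
|((A-g_j)\triangle(A-g_i))\cap C|\geq\e|C|\quad\text{for all }i<j.
$$
Given any such $C$, the probability that $Y$ misses at least one of these symmetric differences is at most $R(1-\e)^m\leq m^de^{-\e m}\leq1/2$. So with probability greater than $\e/2$, the trace of $A-g_j$ differs from all earlier traces. Summing over $j$ gives
\begin{equation}\label{eq:many}
\E N>\e R/2.
\end{equation}

For an upper bound, fix $\xbar\in\calG^k$. Given $C$, the probability that $Y$ meets every cell of $\xbar$ is at most the probability that it meets a cell of least density on $C$, which is at most $m\min_T|B_T(\xbar)\cap C|/|C|$. By Proposition \ref{prop:sparse}, the average of this quantity over $C$ is at most $m\delta$. Hence, outside an event of probability at most $R^km\delta=m/R$, every $\xbar\in\calG^k$ has a cell disjoint from $Y$, and then $N\leq m^{d-1}+1$ by Lemma \ref{lem:traces}. Since $N\leq R$ always holds and $d\geq2$, we conclude that
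$$
\E N\leq m^{d-1}+1+m\leq3m^{d-1}=3R/m\leq\e R/2.
$$
This contradicts \eqref{eq:many}.
\end{proof}

\end{document}
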